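\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathsf{P}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal fillings at infinity in the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dehn function at infinity of the mapping class group is shown to be cubic for every surface of complexity at least three. More generally, the $k$-dimensional divergence has order $r^{k+2}$ whenever $k$ is less than the homotopy dimension of the curve complex. One dimension below the rank, it is at least exponential.
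\end{abstract}

\maketitle

Divergence functions measure the cost of going around an obstacle. Given a $k$-cycle of mass $O(r^k)$ outside a ball of radius $r$, one asks for the smallest filling that stays outside the concentric ball of radius $\rho r$. The growth of the answer as $r\to\infty$, for small fixed $\rho$, is the quasi-isometry invariant $\Div^k$ of \cite{raag}. The case $k=1$ is called the \emph{Dehn function at infinity}.

Let $S$ have genus $g$ and $n$ punctures, and suppose that its complexity $\xi=3g-3+n$ is at least $2$. The mapping class group $\Mod(S)$ has quadratic $\Div^0$ \cite{behrstock,dr}. For $g\ge5$, Abrams, Brady, Dani, Duchin and Young \cite{loops} filled loops of length $l$ outside the $r$-ball with area $O(r^2l^2)$. This gives $\Div^1\preceq r^4$, and they suggested that the true order is $r^3$. Behrstock and Dru\c tu \cite{bd} proved the lower bound $r^{k+2}$ in every dimension $k<\xi$, and again raised the question of the exact order for $k=1$. For the qualitative theory of connectivity at infinity in these groups, see \cite{mihalik}.

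Here we prove that the order is cubic. For every surface with $\xi\ge3$, a loop of length $l$ outside the $r$-ball bounds a disk outside the $\rho r$-ball of area
$$O(l^2+r^2l)$$
(Theorem~\ref{thm:loops}). This is optimal in both variables once $l/r$ exceeds a constant, and for $\xi=2$ such disks need not exist. In higher dimensions we prove, for integral cycles, that
$$\Div^k(\Mod(S))\asymp r^{k+2}\qquad\text{for}\quad 1\le k\le
\begin{cases}2g-3,&n=0,\\ 2g-4+n,& g,n>0,\\ n-5,&g=0\end{cases}$$
(Theorems~\ref{thm:cycles} and~\ref{thm:lower}). The formula does not hold for all $k<\xi$: at $k=\xi-1$ the cost is at least exponential (Theorem~\ref{thm:top}).

As in \cite{loops}, we move away from the ball by applying high powers of Dehn twists. The saving comes from moving pieces of diameter comparable to $r$, rather than single cells. The twists are organized by a filling in the curve complex. By hyperbolicity, that filling needs only $O(r)$ simplices, and each of them contributes volume $O(r^{k+1})$.

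\section{Notation}

Let $X$ be a contractible simplicial complex on which $\Mod(S)$ acts geometrically, such as a triangulation of the thick part of Teichm\"uller space. For statements about loops, a Cayley $2$-complex serves equally well. Let $\M=\M(S)$ be the marking graph of \cite{mm2}, with metric $d$ and basepoint $o$. Using a fixed quasi-isometry, we regard vertices of $X$ as markings and measure distances in $\M$. We write $B_r(x)$ for the open $r$-ball and $B_r=B_r(o)$. A set or chain is \emph{$r$-avoidant} if it misses $B_r$.

The letter $K$ denotes a constant $\ge1$ that depends only on $S$ and the fixed models. Its value may increase from one occurrence to the next; constants that must be held fixed carry subscripts. We fix once and for all a bound on the dimensions of the chains considered, and chain maps and homotopies are only required to exist up to that dimension.

Chains have integer coefficients and the $\ell^1$ norm, also called mass, and maps have the operator norm. For $V\subset\M$, let $C(V)$ be the oriented chain complex of the full simplex on $V$. The simplices of diameter at most $s$ span the subcomplex $C^s(V)$ of \emph{$s$-chains}.

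\begin{remark}[Carriers]\label{carriers}
Let $Z$ be a complex whose cells are products of simplices. Assign to each cell $\sigma$ a nonempty set $U(\sigma)\subset\M$, monotonically under inclusion. A reduced cycle in $C(U(\sigma))$ bounds its cone, whose norm is no larger. By induction on skeleta there is an augmentation-preserving chain map $C(Z)\to C(\M)$ of norm at most $K$ that takes each $\sigma$ into $C(U(\sigma))$. Any two such maps of norm at most $A$ are joined by a homotopy of norm at most $KA$ that is carried by $U$ in the same sense. One can also use finite contractible complexes as carriers, with norms bounded in terms of their number of cells.
\end{remark}

Since $\Mod(S)$ is automatic \cite{mosher,wordproc}, it has a combing: there are uniform quasi-geodesics $c_{xy}$ from $x$ to $y$, constant after they arrive, with $d(c_{xy}(t),c_{xy'}(t))\le Kd(y,y')$. In particular, a loop of length $l$ in $X$ bounds a \emph{standard disk}, which has area at most $Kl^2$ and lies within $Kl$ of the loop.

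The next lemma is used only in dimensions $k\ge2$. Its last part is a deformation theorem of Federer--Fleming type (compare \cite{bwy}), proved by summing over scales as in \cite{young}.

\begin{lemma}[Changing scale]\label{scale}
Let $s\ge K$ and $D\ge1$.
\begin{enumerate}
\item A reduced $s$-cycle $z$ in $B_D(x)$ bounds a $Ks$-chain in $B_{KD}(x)$ of norm at most $K(1+D/s)\|z\|$.
\item There are chain maps $\sd_s:C(\M)\to C^s(\M)$ and $C(\M)\to C(X)$, the latter written $z\mapsto\overline z$, with the following properties. If $\sigma$ is a $j$-simplex of diameter at most $D$, then $\sd_s\sigma$ and $\overline\sigma$ lie within $KD$ of $\sigma$, and $\|\sd_s\sigma\|\le K(1+D/s)^j$ and $\|\overline\sigma\|\le KD^j$.
\item Let $z$ be a $k$-chain in $X$ with support $Z$. There is an augmentation-preserving chain map $G:C(Z)\to C^s(Z^{(0)})$ of norm at most $K$, with $G\sigma$ within $s$ of $\sigma$, such that $\|Gz\|\le K\|z\|/s^k$. If $z$ is a cycle, then $z-\overline{Gz}$ bounds a chain of mass at most $Ks\|z\|$ within $Ks$ of $Z$.
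\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add up the prisms between the images of $z$ under the maps $y\mapsto c_{xy}(is)$, $i=0,1,\dots$. For (2), fix the vertices and apply (1) skeleton by skeleton, starting at a scale smaller than $s$ by a suitable constant factor. To define $\overline z$, subdivide to a constant scale and map the resulting simplices into $X$, which is uniformly contractible.

For (3), we use Hume's theorem \cite{hume} that $\Mod(S)$ embeds quasi-isometrically in a finite product $\Omega_0$ of simplicial trees. Carry each simplex of $Z$ by the smallest product of subtrees containing its vertices, and let $Z_0$ be the union of these products. This gives a chain map from $C(Z)$ to the cubical chains of $Z_0$, taking $z$ to a chain $z_0$ with $\|z_0\|\le K\|z\|$.

Root the trees. Form $\Omega_{i+1}$ from $\Omega_i$ by collapsing, in each factor, either all edges at even distance from the root or all edges at odd distance. A given $k$-cube survives for a fraction $2^{-k}$ of the choices. So we can arrange that the image $z_i$ of $z_0$ in $\Omega_i$ satisfies $\|z_i\|\le K2^{-ik}\|z\|$. In each factor, the preimage of a vertex of $\Omega_i$ is a subtree meeting at most $2^i$ levels. Hence cells of $\Omega_i$ have preimages of diameter at most $K2^i$.

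Let $Z_i$ be the image of $Z_0$. For a cell $\sigma$ of $Z_i$, let $U_i(\sigma)$ be the set of vertices of $Z$ that lie within $K$ of the preimage of $\sigma$ in $\Omega_0$. These sets carry a chain map $G_i:C(Z_i)\to C^{K2^i}(Z^{(0)})$. Let $G$ be the composite of $C(Z)\to C(Z_i)$ and $G_i$ for the last $i$ with $K2^i\le s$.

If $z$ is a cycle, then the homotopy carried by $U_{i+1}$ fills $G_iz_i-G_{i+1}z_{i+1}$ by a $K2^i$-chain of norm at most $K2^{-ik}\|z\|$. Its image in $X$ has mass at most $K2^i\|z\|$. Likewise, $z-\overline{G_0z_0}$ bounds a nearby chain of mass at most $K\|z\|$. Summing over $i$ finishes the proof.
\end{proof}

\section{The curve complex}

Let $\CC(S)$ be the curve complex, and put
$$e=e(S)=\begin{cases}-\chi(S)+1,&n=0,\\ -\chi(S),&g,n>0,\\ -\chi(S)-1,&g=0.\end{cases}$$
Harer \cite[Theorem 3.5]{harer} showed that $\CC(S)$ is homotopy equivalent to a wedge of $(e-1)$-spheres, so it is $(e-2)$-connected. Note that $e=\xi$ if $\xi\le2$, and $e\ge3$ if $\xi\ge3$. In this section we assume $\xi\ge2$ and make Harer's connectivity quantitative.

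A \emph{domain} is a connected essential subsurface other than a pair of pants. We include $S$ itself and annuli, and give annuli complexity $0$. A curve \emph{cuts} a domain $Y$ if its subsurface projection $\pi_Y$ to $\CC(Y)$ is nonempty, and $d_Y$ denotes the distance between projections. For a multicurve $\tau$, let $P_\tau$ be the set of markings whose base contains $\tau$. The \emph{size} of a curve $\alpha$ at a marking $x$ is $d(x,P_\alpha)$. We choose a base curve $\alpha_x$ of each marking $x$. The following facts are standard.

\begin{enumerate}
\item[(a)] Each $\CC(Y)$ is hyperbolic, and $\pi_Y:\M\to\CC(Y)$ is uniformly coarsely Lipschitz. Disjoint curves that cut $Y$ have $d_Y\le K$ \cite{mm1,mm2}.

\item[(b)] For every large threshold, $d(x,y)$ agrees, up to multiplicative and additive errors, with the sum of those $d_Y(x,y)$ that exceed the threshold \cite[Theorem 6.12]{mm2}. Hence, if $d_Y(x,y)\le A+\sum_{i=1}^Nd_Y(x_i,y_i)$ for all $Y$, then $d(x,y)\le A'(1+\sum d(x_i,y_i))$, where $A'$ depends only on $A$, $N$ and $S$.

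\item[(c)] If $Y\subsetneq W$ and every vertex of a geodesic in $\CC(W)$ cuts $Y$, then the geodesic projects to a set of diameter at most $K$ in $\CC(Y)$ \cite[Theorem 3.1]{mm2}.

\item[(d)] For each $x$ there is $p_\tau(x)\in P_\tau$ whose projection to $Y$ is within $K$ of $\pi_Y(\tau)$ if $\tau$ cuts $Y$, and within $K$ of $\pi_Y(x)$ otherwise. It satisfies $d(x,p_\tau(x))\le Kd(x,P_\tau)+K$. The subgraph $P_\alpha$ is connected and undistorted. It is quasi-isometric to $\Z\times\prod\M(Y_i)$, where the $Y_i$ are the components of $S\setminus\alpha$ other than pairs of pants. (See \cite{mm2} and \cite[\S3]{bkmm}.)

\item[(e)] There is a constant $E$ such that for each $A$ there is an $N$ with this property: if $d_Y(x,y)\ge E$ for $N$ distinct domains $Y$, then one of them is properly contained in a domain $W$ with $d_W(x,y)\ge A$ \cite[Lemma 2.5]{bhs}.
\end{enumerate}

We record a consequence of (c). Suppose that $\xi(W)\ge2$ and that geodesics $[\pi_Wx,\pi_Wy]$ and $[\pi_Wx',\pi_Wy']$ are more than $2$ apart in $\CC(W)$. The curves missing a domain $Y\subsetneq W$ form a set of diameter at most $2$, so (c) applies to one of the two geodesics. Therefore
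\begin{equation}\label{contract}
d_Y(x,y)\le d_Y(x,x')+d_Y(y,y')+K\qquad\text{for all }Y\subsetneq W.
\end{equation}

The projection to the annulus about $\alpha$ gives a $K$-Lipschitz twisting coordinate $t_\alpha:\M\to\Z$ \cite[\S2.4]{mm2}, which we normalize by $t_\alpha(o)=0$. For $v\in\R^\tau$, let $|v|=\sum|v_\alpha|$, and let $T^v$ be the product of the Dehn twists $T_\alpha^{v_\alpha}$, with exponents rounded toward zero. Then, for $\alpha\in\tau$,
\begin{equation}\label{twist}
|t_\alpha(T^vx)-t_\alpha(x)-v_\alpha|\le K,\qquad d(x,T^vx)\le K_0(|v|+s),
\end{equation}
where $s\ge1$ bounds the sizes at $x$ of the curves of $\tau$. Indeed, such an $x$ is within $Ks$ of $P_\tau$ by (b) and (d), and each twist moves points of $P_\tau$ a bounded distance. A curve with large annular projection occurs as a base curve along a hierarchy path \cite[Lemma 6.2 and Theorem 6.10]{mm2}, so
\begin{equation}\label{wall}
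|t_\alpha(x)-t_\alpha(y)|\ge K_1\quad\Longrightarrow\quad d(x,P_\alpha)\le Kd(x,y).
\end{equation}
Finally, (b) shows that for any finite set $F$ of curves,
\begin{equation}\label{few}
\sum_{\alpha\in F}|t_\alpha(x)|\le Kd(o,x)+K|F|.
\end{equation}

In the rest of this section $s\ge1$, and sizes are measured at a given marking $x$ unless otherwise stated.

\begin{lemma}[Paths of controlled size]\label{paths}
Let $\beta$ and $\beta'$ be curves of size at most $s$.
\begin{enumerate}
\item They are joined by a geodesic of length at most $Ks$ whose vertices have size at most $Ks$.
\item Suppose that $\xi\ge3$ and that both lie in the link of a curve $\alpha$ of size at most $s$. Then they are joined in that link by a path of length between $2$ and $Ks$ whose vertices have size at most $Ks$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length bound in (1) follows from (a). Take a tight geodesic \cite[Lemma 4.5]{mm2}, that is, a geodesic of multicurves $\tau_i$ in which $\tau_i$ is the boundary of the subsurface filled by $\tau_{i-1}$ and $\tau_{i+1}$. Let $\gamma\in\tau_i$ cut $Y\ne S$. Indices of multicurves missing $Y$ differ by at most $2$, and by tightness $\tau_{i-1}$ and $\tau_{i+1}$ cannot both miss $Y$. So all the multicurves on one side of $\tau_i$ cut $Y$. By (c), $\pi_Y(\gamma)$ is within $K$ of $\pi_Y(\beta)$ or of $\pi_Y(\beta')$. Now (b) and (d) bound the size of $\gamma$.

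For (2), join $p_{\alpha\cup\beta}(x)$ to $p_{\alpha\cup\beta'}(x)$ by a path in $P_\alpha$ of length at most $Ks$. Consecutive markings share at least $\xi-1\ge2$ base curves, and hence share one other than $\alpha$. These curves give the required path. If it is too short, insert a backtrack through a third base curve of the first marking.
\end{proof}

Webb \cite{webb} proved a linear isoperimetric inequality for loops in the curve complex. The next two lemmas give versions that work in higher dimensions and control the sizes of the curves used. Write $\langle F\rangle$ for the subcomplex spanned by a set $F$ of curves.

\begin{lemma}[Uniform connectivity]\label{uniform}
For each $N$ there is an $N'=N'(N,S)$ with the following property. Let $F$ be a set of at most $N$ curves of size at most $s$, with diameter at most $N$ in $\CC(S)$. Then there is a set $F'\supset F$ of at most $N'$ curves of size at most $N's$, such that $\langle F'\rangle$ is connected and the $(e-2)$-skeleton of $\langle F\rangle$ is null-homotopic in $\langle F'\rangle$.
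\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $N$ and $S$. After adding geodesics from Lemma~\ref{paths}, we may assume that $\langle F\rangle$ is connected. Let $\diam_YF$ be the diameter of the union of the projections of its curves to $Y$.

First suppose that $\diam_YF$ is bounded for all $Y$. Apply the maps $p_\alpha$, $\alpha\in F$, to $x$ one after another, obtaining a marking $y$. Then $\pi_Y(y)$ is boundedly close to $\pi_Y(\alpha)$ for every $\alpha\in F$ that cuts $Y$, and to $\pi_Y(x)$ if there is no such curve. By (b), the curves of $F$ have bounded size at $y$, and $d(x,y)/s$ is bounded. Since $\M$ is locally finite and cocompact, the pair $(y,F)$ belongs to one of boundedly many $\Mod(S)$-orbits. Harer's theorem supplies a finite set $F'$ for each orbit. Its curves have bounded size at $y$, which settles this case.

We reduce to this case by \emph{splitting} $F$ along domains. Given $Y\ne S$, let $F_0$ consist of the curves of $F$ that do not cut $Y$. Let $F_1,\dots,F_q$ be the vertex sets of the components of $\langle F\setminus F_0\rangle$. If $q\le1$, then $\diam_YF\le K|F|$ by (a), and we do nothing. Otherwise $F_0$ is nonempty and does not fill $S$. Let $\gamma$ be an essential boundary curve of the subsurface that it fills. This curve is disjoint from or equal to each curve of $F_0$, and every domain cut by $\gamma$ is cut by a curve of $F_0$. Replace $F$ by the sets
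$$F^i=F_0\cup F_i\cup\{\gamma\},\qquad 1\le i\le q.$$
Each spans a connected complex and has at most $|F|$ elements. By (a),
$$\diam_YF^i\le K|F|,\qquad \diam_WF^i\le\diam_WF+K\quad\text{for all }W.$$
The complexes $\langle F^i\rangle$ cover $\langle F\cup\{\gamma\}\rangle$, and any two of them meet in the cone $\langle F_0\cup\{\gamma\}\rangle$. So the natural map from their wedge at $\gamma$ to $\langle F\cup\{\gamma\}\rangle$ is a homotopy equivalence. By cellular approximation, if the lemma holds for every $F^i$, then it holds for $F$ with $F'=\bigcup(F^i)'$.

It remains to show that boundedly many splittings suffice. Suppose that $\diam_WF$ is bounded for all $W$ of complexity greater than $j$. At the outset this holds with $j=\xi-1$. For $\alpha,\beta\in F$, put $y=p_\beta p_\alpha(x)$ and $y'=p_\alpha(y)$. Then $d_W(y,y')$ is within $K$ of $d_W(\alpha,\beta)$ if both curves cut $W$, and is at most $K$ otherwise. By (e), only boundedly many domains $Y$ of complexity $j$ have $\diam_YF>E+K$. Split along these domains in turn, each time splitting all the sets obtained so far. The result is a bounded number of sets, each with bounded projections to all domains of complexity at least $j$. Descending induction on $j$ completes the proof.
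\end{proof}

There are only finitely many complexes on $N'$ vertices. Thus a cycle in $\langle F\rangle$ of bounded norm and dimension between $1$ and $e-2$ has a filling of bounded norm in $\langle F'\rangle$. If $e\ge3$, the same is true of loops and disks.

\begin{lemma}[Linear fillings]\label{linear}
\leavevmode
\begin{enumerate}
\item Suppose $\xi\ge3$. A geodesic triangle in $\CC(S)$ made of curves of size at most $s$ bounds a disk of area at most $Ks$ made of curves of size at most $Ks$.
\item In degrees at most $e-1$ there is a chain map $\phi:C(\M)\to C(\CC(S))$, with $\phi(y)=\alpha_y$ on vertices, that has the following property. Suppose that $\sigma$ has diameter at most $s$, and let $D(\sigma)$ be the diameter of $\{\alpha_y:y\in\sigma\}$. Then $\|\phi\sigma\|\le K(1+D(\sigma))$, and the curves in $\phi\sigma$ have size at most $Ks$ at each vertex of $\sigma$.
\end{enumerate}
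\end{lemma}

\begin{proof}
The triangle in (1) is thin and has perimeter at most $Ks$. Short geodesics from Lemma~\ref{paths} therefore cut it into at most $Ks$ loops of length at most $K$. Fill these using Lemma~\ref{uniform}.

In (2), define $\phi$ on edges by Lemma~\ref{paths}. For $\sigma=[y_0,\dots,y_j]$, let $\Gamma$ be the union of geodesics from $\alpha_{y_0}$ to the other $\alpha_{y_i}$, chosen by the same lemma. We add to the induction hypothesis that $\phi\sigma$ lies within $K$ of $\Gamma$. By hyperbolicity, this condition does not depend on the choices, apart from the value of $K$.

Let $2\le j\le e-1$, and let $Z$ be the support of the cycle $z=\phi(\partial\sigma)$. Approximating $\Gamma$ by a simplicial tree $\mathcal T$ gives coarsely Lipschitz maps $a:Z^{(0)}\to\mathcal T^{(0)}$ and $b:\mathcal T^{(0)}\to\Gamma^{(0)}$ such that $ba$ moves points at most $K$. Extend them to chain maps by sending edges to geodesics, using Lemma~\ref{paths} for $b$, and sending higher simplices to zero.

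We construct a homotopy $H$ from $ba$ to the inclusion. On vertices, use Lemma~\ref{paths}. For a simplex $\tau$ of $Z$ of positive dimension, the cycle $\tau-ba\tau-H\partial\tau$ has dimension at most $e-2$, norm and diameter at most $K$, and curves of size at most $Ks$. Let $H\tau$ be the filling given by Lemma~\ref{uniform}. Since $az$ is a cycle of positive dimension in a tree, it vanishes. Thus $z=\partial Hz$, and we put $\phi\sigma=Hz$.
\end{proof}

\section{Avoidant disks}

Twisting cannot carry a marking close to the basepoint unless it undoes twisting that is already present.

\begin{lemma}[Twisting outward]\label{outward}
Let the curves of $\tau$ have size at most $s$ at $x$, where $s\ge1$. If $v\in\R^\tau$ satisfies $\operatorname{sign}(v_\alpha)\,t_\alpha(x)\ge-s$ for all $\alpha\in\tau$, then
$$d(o,x)+|v|\le Kd(o,T^vx)+Ks.$$
\end{lemma}

\begin{proof}
By \eqref{twist}, we have $|v_\alpha|\le|t_\alpha(T^vx)|+s+K\le Kd(o,T^vx)+Ks$ for each $\alpha$, and $d(o,x)\le d(o,T^vx)+K_0(|v|+s)$.
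\end{proof}

To keep track of directions we use the \emph{signed curve complex} $\OO$, an analog of the vertex links used for pushing in right-angled Artin groups \cite{raag}. Its vertices are the symbols $\pm\alpha$, and its simplices are multicurves with one sign chosen on each component. We identify $\OO$ with the union of the unit spheres of the spaces $\R^\tau$, and $\CC(S)$ with its positive part.

\begin{theorem}[Filling loops]\label{thm:loops}
Suppose $3g-3+n\ge3$. There is a constant $c$ such that, for $r\ge c$, every $r$-avoidant loop of length $l$ in $X$ bounds an $\frac rc$-avoidant disk of area at most $c(l^2+r^2l)$.
\end{theorem}

\begin{proof}
If the loop has a point at distance at least $Kl$ from $o$, for a suitable $K$, then its standard disk is $\frac r2$-avoidant. So we may assume that the loop lies in $B_{Kl}$, and in particular that $r\le Kl$. Let $s=\varepsilon r$, where $\varepsilon$ is a small constant to be chosen. The constants $K$ will not depend on $\varepsilon$. There are four steps.

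\begin{enumerate}
\item[{\em Step 1}] Comb the loop into $B_{Kr}$ and replace it by a polygon with sides of length at most $s$.
\item[{\em Step 2}] Associate to the polygon a loop $\Gamma$ of outward directions in $\OO$.
\item[{\em Step 3}] Fill $\Gamma$ by a disk in $\OO$ with $O(l)$ triangles.
\item[{\em Step 4}] Twist in these directions to obtain the avoidant disk.
\end{enumerate}

{\em Step 1: Combing inward.} Move each vertex $y$ of the loop backward along $c_{oy}$ until it reaches $c_{oy}(r)$. The combing lines are fellow-traveling quasi-geodesics of length at most $Kl$, so this homotopy is $\frac rK$-avoidant and has area at most $Kl^2$. The new loop has length at most $Kl$ and lies in $B_{Kr}\setminus B_{r/K}$.

Choose cyclically ordered points $x_1,\dots,x_p$ that divide it into arcs of length at most $s$, where $p\le Kl/s$. Replace these arcs by geodesics, using standard disks. For small $\varepsilon$ the disks are $\frac rK$-avoidant, and their total area is at most $Kls$.

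{\em Step 2: Choosing directions.} Join $\alpha_{x_i}$ to $\alpha_{x_{i+1}}$ by a geodesic from Lemma~\ref{paths}, with sizes measured at $x_i$. Give a vertex $\beta$ the negative sign if $t_\beta(x_i)<-s$, and the positive sign otherwise. This defines a path $\Gamma_i$ in $\OO$.

The last vertex of $\Gamma_i$ and the first vertex of $\Gamma_{i+1}$ may have opposite signs. In that case, extend $\Gamma_i$ by two edges to join them, passing through another base curve of $x_{i+1}$, signed by the same rule. The paths now form a loop $\Gamma$ of length at most $Kl$. Every vertex $\pm\beta$ of $\Gamma_i$ satisfies
\begin{equation}\label{directions}
d(x_i,P_\beta)\le Ks,\qquad \pm t_\beta(x_i)\ge-Ks.
\end{equation}
The vertices of a geodesic are distinct, so by \eqref{few} each $\Gamma_i$ has at most $K/\varepsilon$ negative vertices.

{\em Step 3: Filling in $\OO$.} In this step we measure sizes at $o$. All curves of $\Gamma$ have size at most $Kr$. Consider a negative vertex $-\alpha$. By Lemma~\ref{paths}(2), the curves underlying its two neighbors are joined in the link of $\alpha$ by a path of length at most $Kr$. Keep the signs of the endpoints and make the interior vertices positive. Coning this path to both $-\alpha$ and $+\alpha$ gives a homotopy of area at most $Kr$ that changes the sign of $\alpha$ and leaves the rest of $\Gamma$ alone.

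Do this for every negative vertex. After canceling the backtracks inserted in Step 2, we have a polygon in $\CC(S)$ with $p$ geodesic sides. Join its corners to $\alpha_o$ using Lemma~\ref{paths}(1), and fill the resulting $p$ triangles using Lemma~\ref{linear}(1). Altogether, $\Gamma$ bounds a disk $\Delta$ in $\OO$ of area at most $Kpr/\varepsilon\le Kl/\varepsilon^2$, and all curves of $\Delta$ have size at most $Kr$.

{\em Step 4: Twisting.} Let $R$ be a large multiple of $r$. Map the sector $\{\lambda b: b\in\Gamma_i,\ 0\le\lambda\le R\}$ to $\M$ by $v\mapsto T^vx_i$. If $a$ is the common endpoint of $\Gamma_i$ and $\Gamma_{i+1}$, connect the two sectors by a strip whose rungs join $T^{\lambda a}x_i$ to $T^{\lambda a}x_{i+1}$. The rungs have length at most $s$. The sectors and strips form an annulus whose inner boundary is the polygon of Step 1.

Triangulate this annulus with mesh $s$, using at most $K(R/s)^2$ triangles for each edge of $\Gamma$ and each strip. By \eqref{twist} and \eqref{directions}, adjacent vertices have images at most $Ks$ apart. By Lemma~\ref{outward}, all these images are at distance at least $r/K-Ks$ from $o$. Join adjacent vertices by geodesics and fill the triangles by standard disks. We fix $\varepsilon$, independently of $R$, so small that these disks are $\frac rK$-avoidant.

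The outer boundary consists of points $T^{Rb}x_i$ with $b\in\Gamma_i$. Each is within $Kr$ of $T^{Rb}o$, so a second annulus joins this boundary to the loop $b\mapsto T^{Rb}o$. The same formula, applied to a subdivision of $\Delta$ with mesh $s/R$, caps off that loop. In the second annulus and the cap, adjacent vertices are at most $Kr$ apart. By Lemma~\ref{outward}, they are at distance at least $R/K-Kr$ from $o$. We fix $R/r$ so large that the standard disks filling these triangles are $r$-avoidant.

Both $\varepsilon$ and $R/r$ depend only on $S$. Thus this step uses $O(l)$ standard disks, each of area $O(r^2)$. Adding the area from Step 1 proves the theorem.
\end{proof}

\section{Avoidant chains}

In higher dimensions we cannot afford to change signs one at a time, because links in $\CC(S)$ can be joins, in which fillings are not linear. Instead we cut chains along the walls where the twisting coordinates change sign. Each cut produces an error term near some $P_\alpha$, which is handled by induction on the surface. We first set up a statement that passes to products.

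For a subset $V$ of a metric space $M$ with basepoint $o$, let
$$Q^s_a(V)=C^s(V)/C^s(V\setminus B_a).$$
It has a basis consisting of the simplices with a vertex in $B_a$. Increasing $s$ or $V$, or decreasing $a$, induces a \emph{natural map}. We will consider families of maps depending on a large number $r$, a basepoint, and a set $V$. In this section, \emph{bounded} means bounded independently of these three things. A family of chain maps is \emph{$e$-negligible} if it can be written as
$$f+\partial h+h\partial,$$
where $\|f\|$ and $\|h\|/r$ are bounded and $f$ vanishes in degrees less than $e$. This property is preserved by bounded homotopies, by sums with boundedly many terms, and by composition with bounded chain maps.

We say that $M$ has \emph{property $\PP(e)$} if there is an $L$ such that, for each fixed $0<\varepsilon\le1/L$ and each fixed $N$, the natural maps
\begin{equation}\label{natural}
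Q^{\varepsilon r}_r(V)\longrightarrow Q^{L\varepsilon r}_{r/L}(M),\qquad |V|\le N,
\end{equation}
are $e$-negligible. Bounds, including the lower bound on $r$, may depend on $\varepsilon$ and $N$. The constant $L$ and the constants $K$ may not. We are always free to increase $L$.

\begin{lemma}[Products and embeddings]\label{formal}
\leavevmode
\begin{enumerate}
\item An infinite, connected, locally finite graph has $\PP(1)$.
\item If $M_i$ has $\PP(e_i)$ for $i=1,2$, then $M_1\times M_2$ with the sup metric has $\PP(e_1+e_2)$.
\item Suppose that $M'$ has $\PP(e)$ and that $j:M'\to M$ is a quasi-isometric embedding. Then the condition in $\PP(e)$ holds in $M$ for sets $V$ within $\varepsilon r$ of $j(M')$. This is uniform over all $j$ with given quasi-isometry constants.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $h$ send each vertex in $B_r$ to a path of boundedly many $\varepsilon r$-edges that comes to it from outside $B_r$. Let $h=0$ in positive degrees.

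For (2), let $V_i$ be the projections of $V$, and put $s=\varepsilon r$. If an $s$-simplex is outside $B_r$, then one of its projections is outside $B_{r/2}$. So the Alexander--Whitney map and the cross product induce bounded chain maps
$$Q^s_r(V)\to Q^s_{r/2}(V_1)\otimes Q^s_{r/2}(V_2),\qquad
Q^{s'}_a(M_1)\otimes Q^{s'}_a(M_2)\to Q^{s'}_a(M_1\times M_2).$$
Between them insert $\iota_1\otimes\iota_2$, where $\iota_i=f_i+\partial h_i+h_i\partial$ are the natural maps for the factors. The composite is boundedly homotopic to the natural map: apply Remark~\ref{carriers}, carrying each simplex by the product of its projections. Moreover, $\iota_1\otimes\iota_2$ is homotopic to $f_1\otimes f_2$ through $h_1\otimes\iota_2\pm f_1\otimes h_2$, which has norm $O(r)$. The map $f_1\otimes f_2$ is bounded and vanishes in degrees less than $e_1+e_2$.

In (3), we let $K$ depend on the quasi-isometry constants. Let $L'$ be the constant for $M'$, and take $L$ much larger. If $d(o,j(M'))\ge2r/L$, then \eqref{natural} is zero. Otherwise, base $M'$ at a point whose image is in $B_{2r/L}$. Move the points of $V$ by at most $\varepsilon r$ to a set $j(V')$. This gives maps
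$$Q^{\varepsilon r}_r(V)\to Q^{K\varepsilon r}_{r/K}(V')\to Q^{KL'\varepsilon r}_{r/(KL')}(M')\to Q^{L\varepsilon r}_{r/L}(M).$$
The middle one is $e$-negligible, and prisms give a bounded homotopy from the composite to \eqref{natural}.
\end{proof}

\begin{proposition}\label{property}
If $\xi(S)\ge1$, then $\M(S)$ has property $\PP(e(S))$.
\end{proposition}

\begin{proof}
We induct on $\xi$. The case $\xi=1$ is Lemma~\ref{formal}(1), so assume $\xi\ge2$, and hence $e\ge2$. Fix $N$ and a small $\varepsilon$. Points of $V$ outside $B_{2r}$ belong to no basis simplex of $Q^{\varepsilon r}_r(V)$, and we discard them.

In Step 1 we show that \eqref{natural} is boundedly homotopic to a sum with boundedly many terms. Each term is a bounded chain map followed by a natural map
\begin{equation}\label{piece}
Q^{\varepsilon r}_{r/K}(U)\longrightarrow Q^{L\varepsilon r}_{r/L}(\M),
\end{equation}
where $|U|$ is bounded and one of the following holds.
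\begin{enumerate}
\item[(i)] The set $U$ lies within $\varepsilon r$ of some $P_\alpha$.
\item[(ii)] Every curve $\alpha$ can be given a sign so that $\pm t_\alpha\ge-K\varepsilon r$ throughout $U$.
\end{enumerate}
We then show that \eqref{piece} is $e$-negligible, treating (i) in Step 2 and (ii) in Steps 3 and 4.

{\em Step 1: Cutting along walls.} Let $F$ be the set of curves $\alpha$ with $|t_\alpha|\ge\varepsilon r$ somewhere on $V$. By \eqref{few}, $|F|\le q$ for an integer $q\le KN/\varepsilon$. Let $\eta>0$ be a constant to be chosen in terms of $\varepsilon$ and $q$. By Lemma~\ref{scale}(2) and Remark~\ref{carriers}, the map \eqref{natural} is boundedly homotopic to the one induced by
$$\sd_{\eta r}:Q^{\varepsilon r}_r(V)\to Q^{\eta r}_{r/2}(V').$$
Here $V'$ has bounded cardinality and lies within $K\varepsilon r$ of $V$. In particular, $|t_\beta|\le K\varepsilon r$ on $V'$ for all $\beta\notin F$.

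To avoid losing a factor in the radius at every cut, we replace the distance from $o$ by
$$\Phi(y)=d(o,y)+K_0\sum_{\alpha\in F}|t_\alpha(y)|.$$
Define $\widetilde Q^s_a$ like $Q^s_a$, with $\{\Phi<a\}$ in place of $B_a$. By \eqref{few}, we have $d(o,y)\le\Phi(y)\le Kd(o,y)+Kq$. So for large $r$ there are natural maps $Q^s_{r/2}\to\widetilde Q^s_{r/2}$ and $\widetilde Q^s_{r/4}\to Q^s_{r/K}$.

We now describe a single cut. Let $\alpha\in F$, let $U$ have bounded cardinality, and suppose $\eta r\le s\le r$ and $a\le r$. For large $r$, some interval of length $K_1$ in $[0,s]$ contains no value of $t_\alpha$ on $U$. Let $U^+$ and $U^-$ be the parts of $U$ above and below this interval. Let $W$ be the set of points of $U$ within $s$ of the opposite part. By \eqref{wall}, every $w\in W$ satisfies $d(w,P_\alpha)\le Ks$, and clearly $|t_\alpha(w)|\le Ks$. Put
$$W^\pm=\{T_\alpha^{\pm is}w: w\in W,\ i=0,1,\dots,I\},$$
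where $I$ is bounded and large enough that $\Phi\ge r$ when $i=I$.

Let $y=T_\alpha^{\pm is}w$ be one of these points. Then $d(y,P_\alpha)\le Ks$, and
\begin{equation}\label{others}
|t_\beta(y)-t_\beta(w)|\le Ks\qquad\text{for all }\beta\ne\alpha.
\end{equation}
If $\beta$ is disjoint from $\alpha$, this follows from \eqref{twist}. If $\beta$ crosses $\alpha$, then $y$ and $w$ both project to within $Ks$ of $\alpha$ in the annulus about $\beta$. Also by \eqref{twist},
$$|t_\alpha(y)|\ge|t_\alpha(w)|+is-Ks,\qquad d(o,y)\ge d(o,w)-K_0is-Ks.$$
Therefore $\Phi(y)\ge\Phi(w)-Kqs$. It follows that the prisms between successive translates of $W$ define bounded maps
$$h^\pm:\widetilde Q^s_a(W)\to\widetilde Q^{Ks}_{a-Kqs}(W^\pm)$$
such that $\partial h^\pm+h^\pm\partial$ is the natural map.

Let $\pi$ be the projection of $\widetilde Q^s_a(U)$ onto the span of the simplices in $U^+\cup W$. Every other simplex lies in $U^-$. The operator $J=\partial\pi-\pi\partial$ takes values in $\widetilde Q^s_a(W)$ and satisfies $\partial J=-J\partial$. Hence
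$$f^+=\pi-h^+J,\qquad f^-=1-\pi+h^-J,\qquad f^0=(h^+-h^-)J$$
are bounded chain maps whose sum is the natural map. The image of $f^0$ is supported on $W^+\cup W^-$, which is within $Ks$ of $P_\alpha$. The image of $f^\pm$ is supported on $U^\pm\cup W^\pm$, where $\pm t_\alpha\ge-Ks$.

Start with $\widetilde Q^{\eta r}_{r/2}(V')$ and cut along the curves of $F$ in turn. Each time, set aside the term $f^0$ and continue with both sets $U^\pm\cup W^\pm$. There are at most $q$ rounds, and each multiplies the scale by a constant. Choose $\eta$ so small that three conditions hold: all the quantities $Ks$ that occur are at most $\varepsilon r$, the level $a$ stays above $r/4$, and the errors \eqref{others} over all rounds add up to at most $\varepsilon r$. Then the terms set aside have type (i), and the final terms have type (ii).

{\em Step 2: Product regions.} Let $Y_i$ be the components of $S\setminus\alpha$. By (d), induction, and Lemma~\ref{formal}, the region $P_\alpha$ is quasi-isometric to a space with property $\PP(e')$, where $e'=1+\sum e(Y_i)$. (A pair of pants has $e=0$.) If $m$ of the $Y_i$ have genus zero, then $e'=1-\chi(S)-m$. We have $m=0$ if $S$ is closed, $m\le1$ if $g>0$, and $m=2$ if $g=0$. In every case $e'\ge e$. There are finitely many orbits of curves, so Lemma~\ref{formal}(3) disposes of type (i).

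{\em Step 3: Collapsing long simplices.} Let $U$ have type (ii), and put $s=\varepsilon r$. We construct a bounded chain map $G:C^s(U)\to C^{Ks}(U')$, where $U'$ is a finite set within $Ks$ of $U$, with two properties. First, $G\sigma$ lies within $Ks$ of $\sigma$. Second, $D(\sigma')$ is bounded for every simplex $\sigma'$ of dimension at least $2$ that occurs in the image.

Join all pairs of curves $\alpha_x$, $x\in U$, by geodesics from Lemma~\ref{paths}. Up to a bounded additive error in distances, their union is approximated by a tree spanned by the images of $U$. These images and the branch points divide the tree into boundedly many segments. Call a segment a \emph{bridge} if its length exceeds a bounded threshold, chosen large compared with the error and the hyperbolicity constant. Removing the interiors of the bridges leaves \emph{clusters} of bounded diameter.

Suppose that a bridge separates $x,y\in U$ from $x',y'\in U$, where $d(x,x')\le s$ and $d(y,y')\le s$. Then the geodesics $[\alpha_x,\alpha_y]$ and $[\alpha_{x'},\alpha_{y'}]$ are far apart, so \eqref{contract} holds with $W=S$. In the tree, the segments from $x$ to $x'$ and from $y$ to $y'$ meet, so $d_S(x,y)\le Ks$ once $s$ exceeds the error. The distance formula (b) now gives $d(x,y)\le Ks$.

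For each bridge that separates a pair $x,x'$ with $d(x,x')\le s$, fix one such pair. The geodesic $[\alpha_x,\alpha_{x'}]$ passes boundedly close to each end of the bridge, at a curve of size at most $Ks$ at $x$. Represent that end by a marking within $Ks$ of $x$ that has this curve in its base. By the previous paragraph, the two representatives are within $Ks$ of \emph{every} $s$-simplex separated by the bridge. Let $U'$ consist of $U$ and all the representatives.

Given an $s$-simplex $\sigma$, form an abstract complex as follows. Its vertices are the vertices of $\sigma$ and the ends of the bridges separating $\sigma$. The vertices in each cluster span a simplex, and the two ends of each bridge span an edge. This complex is a tree of simplices, so it is contractible, and it depends monotonically on $\sigma$. Take a chain map carried by these complexes, and replace the ends of bridges by their representatives. The result is the required map $G$. By Remark~\ref{carriers}, the map \eqref{piece} is boundedly homotopic to $\iota G$, where
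$$\iota:Q^{Ks}_{r/K}(U')\to Q^{Ls}_{r/L}(\M)$$
is the natural map.

{\em Step 4: Twisting.} Let $R$ be a large multiple of $r$. Embed $\CC(S)$ in $\OO$ using the signs from (ii), and scale it by $R$. For a chain $a$ in this copy, let $0*a$ be its cone from the origin. For a chain $b$ in the cone $0*\CC(S)$ and a simplex $\sigma$ in $U'$, define $\Psi(b\otimes\sigma)\in C(\M)$ as follows. Subdivide $b$ barycentrically a fixed, bounded number of times, so that the mesh is at most $s$. Take the cross product with $\sigma$, and apply the vertex map $(v,x)\mapsto T^vx$. Then $\Psi$ is a bounded chain map.

Order $U'$, and let $\phi$ be as in Lemma~\ref{linear}. For a $Ks$-simplex $\sigma=[x_0,\dots,x_j]$ with $j\le e-1$, put
$$h\sigma=\sum_{i=0}^j\Psi\bigl((0*\phi[x_0,\dots,x_i])\otimes[x_i,\dots,x_j]\bigr).$$
Put $h=0$ in degrees at least $e$. Coning is a chain contraction, and the Alexander--Whitney diagonal is a chain map. So for $j\le e-1$,
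\begin{equation}\label{pushed}
\sigma+\partial h\sigma+h\partial\sigma=\sum_{i=0}^j\Psi\bigl(\phi[x_0,\dots,x_i]\otimes[x_i,\dots,x_j]\bigr).
\end{equation}

All the signed curves $\pm\beta$ that occur here have size at most $Ks$ at the vertices of $\sigma$, and satisfy $\pm t_\beta\ge-Ks$ there. By \eqref{twist}, $h\sigma$ is a $Ks$-chain. By Lemma~\ref{outward}, if $\sigma$ is $\frac rK$-avoidant, then $h\sigma$ is $\frac rL$-avoidant, provided that $L$ is large and $\varepsilon\le1/L$. So $h$ descends to the quotient complexes. The vertices on the right of \eqref{pushed} have the form $T^vx$ with $|v|=R$. By the same lemma, they are $r$-avoidant when $R/r$ is large.

It follows that $f=(\iota+\partial h+h\partial)G$ vanishes in degrees less than $e$. By Lemma~\ref{linear}, the ratio $\|h\sigma\|/(1+D(\sigma))$ is bounded, and $D(\sigma)\le Ks$. Hence $\|hG\|=O(r)$. In degree $e\ge2$, the formula for $f$ applies $h$ only to faces of simplices with bounded $D$, by Step 3. In higher degrees $f=\iota G$. Thus $f$ is bounded, and $\iota G$ is $e$-negligible.
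\end{proof}

\begin{theorem}[Filling cycles]\label{thm:cycles}
Let $1\le k\le e(S)-2$. There is a $\rho>0$ such that for each $A$ there is a constant $c$ with the following property. For $r\ge c$, every $r$-avoidant $k$-cycle in $X$ of mass at most $Ar^k$ has a $\rho r$-avoidant filling of mass at most $cr^{k+2}$.
\end{theorem}

\begin{proof}
Let $L$ be given by Proposition~\ref{property}, and let $s=\varepsilon r$, with $\varepsilon$ small in terms of $L$ and $S$. Lemma~\ref{scale}(3) replaces the given cycle by $\overline z$, where $z$ is an $r$-avoidant $s$-cycle of norm at most $KA/\varepsilon^k$. The cost is an $\frac r2$-avoidant chain of mass $O(r^{k+1})$. Each connected component of $z$ is a cycle of diameter $O(r)$. So by Lemma~\ref{scale}(1), $z=\partial b$ for a $Ks$-chain $b$ of bounded norm.

Let $V$ be the vertex set of $b$. Then $b$ is a cycle in $Q^{Ks}_r(V)$ of degree $k+1<e$. By the proposition, there is a $KLs$-chain $w$ of norm $O(r)$ such that $b'=b-\partial w$ is $\frac rL$-avoidant. We have $\partial b'=z$ and $\|b'\|=O(r)$. Thus $\overline{b'}$ fills $\overline z$ and has mass $O(r^{k+2})$. It is $\frac r{2L}$-avoidant by the choice of $\varepsilon$.
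\end{proof}

\section{Cycles that are hard to fill}

The lower bound $r^{k+2}$ is due to Behrstock and Dru\c tu \cite{bd}, and for $k=1$ the flats used below were proposed in \cite{loops}. We include a proof because we need the bound for chains and with multiplicities.

\begin{theorem}[Sharpness]\label{thm:lower}
Let $1\le k\le\xi-2$. There are $r$-avoidant $k$-spheres $z_r$ in $X$ of mass at most $Kr^k$ with the following property. For each $0<\rho\le1$ there is a $c$ such that, for $r\ge c$ and $N\ge1$, every $\rho r$-avoidant chain filling $Nz_r$ has mass at least $Nr^{k+2}/c$.

Moreover, if $\xi\ge3$, $r\ge c$ and $l\ge Kr$, there is an $r$-avoidant loop of length at most $l$ whose $\rho r$-avoidant fillings all have area at least $(l^2+r^2l)/c$.
\end{theorem}

\begin{proof}
Cut $S$ successively along $k$ curves, each of which is nonseparating or cuts off a pair of pants. This gives a multicurve $\tau$ whose complement consists of pairs of pants and one domain $W$, with $\xi(W)=\xi-k\ge2$. We may assume $o\in P_\tau$. Let $\psi$ be supported on $W$ and pseudo-Anosov there. Its orbits in $\CC(W)$ are quasi-geodesics \cite{mm1}. Let $u(x)$ be an integer $j$ minimizing $d_W(x,\psi^jo)$, and let $t=(t_\alpha)_{\alpha\in\tau}$. The maps
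$$\Pi=(t,u):\M\to\Z^{k+1},\qquad \Theta(v,j)=T^{v-t(\psi^jo)}\psi^jo$$
are $K$-Lipschitz, and $\Pi\Theta$ is within $K$ of the identity. Let $z_r$ be the image under $\Theta$ of the boundary of $[-Kr,Kr]^{k+1}$, realized in $X$.

We claim that there is a constant $K_2$ such that, if every coordinate of $\Pi$ varies by more than $K_2$ on $B_s(x)$, then $y=\Theta\Pi(x)$ satisfies $d(x,y)\le Ks$. By \eqref{wall}, each $\alpha\in\tau$ has size at most $Ks$ at $x$. If $\alpha$ cuts $Y$, then $d_Y(x,y)\le d_Y(x,p_\alpha(x))+K$. If $Y$ is an annulus about a curve of $\tau$, then $d_Y(x,y)\le K$. All other domains lie in $W$. Choose $x'\in B_s(x)$ such that $|u(x')-u(x)|$ is large but at most $K$, and put $y'=\Theta(t(x),u(x'))$, so that $d(y,y')\le K$. In $\CC(W)$, the points $y$ and $y'$ are coarsely the nearest points to $x$ and $x'$ on a quasi-geodesic, and they are far apart. By hyperbolicity, $d_W(x,y)\le d_W(x,x')+K$ and \eqref{contract} applies. The claim follows from (b).

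Now let $s=\lfloor\delta r\rfloor$, with $\delta$ small in terms of $\rho$. Replace each coordinate $f$ of $\Pi$ by
$$\widetilde f(x)=\frac1s\sum_{i=1}^s\max_{B_i(x)}f.$$
Then $|\widetilde f-f|\le Ks$. If $x$ and $x'$ are adjacent, then $B_i(x)\subset B_{i+1}(x')$. So the sum telescopes, and $\widetilde f(x)-\widetilde f(x')$ is at most $1/s$ times the variation of $f$ on $B_{s+1}(x')$. Extending affinely over simplices, we obtain a $K$-Lipschitz map $\widetilde\Pi:X\to\R^{k+1}$.

Let $B$ be the ball of radius $s$ about $0\in\R^{k+1}$. Suppose that the image of a $\rho r$-avoidant $(k+1)$-simplex meets $B$, and let $x$ be one of its vertices. Then $\Theta\Pi(x)\in B_{Ks}$, which is far from $x$. By the claim, some coordinate of $\Pi$ varies by at most $K_2$ on $B_{2s}(x)$. The image of the simplex therefore has volume at most $K/s$. On the other hand, $\widetilde\Pi(Nz_r)$ winds $N$ times around every point of $B$. So a $\rho r$-avoidant filling has mass at least $Ns^{k+2}/K$.

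For the last statement, take $k=1$. Traversing $z_r$ about $l/(Kr)$ times gives the bound $r^2l/c$. The image under $\Theta$ of a square of side $l/K$, placed far from the origin, gives the bound $l^2/c$, because $\Pi$ is Lipschitz. Use whichever loop gives the larger bound, and double $c$.
\end{proof}

In dimension $\xi-1$ the behavior changes. Let $\tau$ be the base of $o$, and now put $\Theta(v)=T^vo$ and $\Pi=(t_\alpha)_{\alpha\in\tau}$, extended affinely over $X$. Let $b_r$ be the image under $\Theta$ of $[-Kr,Kr]^\xi$, realized in $X$. Its boundary is an $r$-avoidant cycle of mass at most $Kr^{\xi-1}$, and $\Pi(\partial b_r)$ winds once around the origin.

\begin{theorem}[One dimension below the rank]\label{thm:top}
Let $\xi\ge2$ and $0<\rho\le1$. There is a $c$ such that, for $r\ge c$, every $\rho r$-avoidant filling of $\partial b_r$ has mass at least $\exp(r/c)$. If $g\le1$ or $(g,n)=(2,0)$, there is no such filling.
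\end{theorem}

\begin{proof}
If $g\le1$, a finite-index subgroup of $\Mod(S)$ acts geometrically on Harer's spine, a contractible complex of dimension $\xi$ \cite{harer}. The same holds in closed genus two, by passing to the six-punctured sphere. By quasi-isometry invariance we may use this complex as $X$. Then $b_r$ is the only filling of $\partial b_r$, and it passes within $K$ of $o$.

In the remaining cases $\xi\ge3$. By \cite{bd} (see also \cite{wenger}), $\xi$-spheres of volume $O(s^\xi)$ have filling volume $o(s^{\xi+1})$. The same holds for cycles, since the two filling functions agree in dimensions at least three; see \cite[\S2.1]{raag}. We improve this to a linear inequality by the absorption argument that Peteranderl \cite{peteranderl} introduced for CAT(0) spaces.

Let $z$ be a $\xi$-cycle with a minimal filling $w$, and apply Lemma~\ref{scale}(3) to $w$. Then $\overline{Gz}=\partial\overline{Gw}$ is a sum of at most $K\|w\|/s^{\xi+1}$ cycles of mass at most $Ks^\xi$. For a sufficiently large constant $s$, it therefore has a filling of mass at most $\|w\|/2$. With $s$ fixed, uniform contractibility gives a homotopy of norm at most $K$ from $\sigma\mapsto\overline{G\sigma}$ to the inclusion. Hence $\|w\|\le\|w\|/2+K\|z\|$, and so $\|w\|\le K\|z\|$.

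Let $w_i$ be the part of $w$ at distance at least $i$ from $z$. It is a minimal filling of its own boundary, so for $i\ge K$,
$$\|w_i\|\le K\|\partial w_i\|\le K(\|w_{i-K}\|-\|w_i\|).$$
Thus $\|w_i\|$ decays exponentially, and $w$ lies within $K\log(2+\|z\|)$ of $z$.

Now suppose that $b$ is a $\rho r$-avoidant filling of $\partial b_r$ of mass at most $\exp(\delta r)$, with $\delta$ small in terms of $\rho$. Take $z=b_r-b$, and let $w'$ be the part of $w$ in $B_{\rho r/2}$. Then $w'$ lies within $K\delta r$ of the image of $\Theta$. The chain $b_r-\partial w'$ also lies within $K\delta r$ of that image, and it is $\frac{\rho r}3$-avoidant. Its image under $\Pi$ therefore misses the origin. Since its boundary is $\partial b_r$, this is a contradiction.
\end{proof}

Theorems~\ref{thm:loops} and~\ref{thm:lower} give $\Div^1(\Mod(S))\asymp r^3$ for all $\xi\ge3$, and Theorem~\ref{thm:top} shows that this hypothesis cannot be weakened to $\xi\ge2$. In higher dimensions, $\Div^k\asymp r^{k+2}$ for $1\le k\le e-2$, while $\Div^{\xi-1}$ is infinite or at least exponential. When $g\le1$ or $S$ is closed of genus two, we have $e=\xi$, so these results account for every positive dimension below the rank.

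For the other surfaces we have not determined $\Div^k$ in the range $e-1\le k\le\xi-2$. This range contains $g-2$ values of $k$ if $S$ is closed and $g-1$ values otherwise. The lower bound $r^{k+2}$ still holds there, but the homology of the curve complex obstructs our construction of fillings.

\end{document}
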